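\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm F}}

\begin{document}

\title[Odd cycles in sparse pseudorandom graphs]{Short proofs for odd cycles in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Berger, Lee, and Schacht on $(n,d,\lambda)$-graphs $\Gamma$ with $\lambda^{2k-1}\ll d^{2k}/n$.
One of them, conjectured by Krivelevich, Lee, and Sudakov, says that any subgraph with at least $(1/2+\delta)e(\Gamma)$ edges contains $C_{2k+1}$, for fixed $\delta>0$.
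We derive it from the fact that a product of nonnegative matrices has nonnegative trace.
No degree regularisation is needed, and the argument also counts the cycles.

The other theorem guarantees $(1-o(1))2^{-2k}d^{2k+1}$ monochromatic labelled copies of $C_{2k+1}$ in any 2-edge-colouring of $\Gamma$.
We derive it from eigenvalue interlacing.
\end{abstract}

\maketitle

\section{Introduction}

Many classical theorems about subgraphs of the complete graph survive when the host graph is replaced by a sparse pseudorandom one, and a basic problem is to decide how much pseudorandomness this takes.
We consider \emph{$(n,d,\lambda)$-graphs}: these are the $d$-regular graphs on $n$ vertices, with $d\geq1$, whose adjacency eigenvalues $d=\lambda_1\geq\dots\geq\lambda_n$ obey $|\lambda_i|\leq\lambda$ for all $i\geq 2$ (see the survey~\cite{KS}).

For the odd cycle $C_{2k+1}$, the natural hypothesis is $\lambda^{2k-1}\ll d^{2k}/n$.
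It cannot be relaxed, because Alon~\cite{A94} for $k=1$ and Alon and Kahale~\cite{AK} in general found $(n,d,\lambda)$-graphs with $\lambda^{2k-1}=\Theta(d^{2k}/n)$ and no $C_{2k+1}$ at all.
Berger, Lee, and Schacht~\cite{BLS} established two extremal theorems under exactly this hypothesis.
Our purpose is to prove both by elementary linear algebra.

The first concerns Ramsey multiplicity.
We write $N_H(G)$ for the number of injective homomorphisms from $H$ to $G$.
One calls $H$ \emph{common} if, asymptotically, no 2-colouring of the edges of $K_n$ has fewer monochromatic copies of $H$ than a random one.
Goodman~\cite{G59} showed that the triangle is common.
This fails for all larger cliques by a result of Thomason~\cite{Thom89}, but Sidorenko~\cite{Sid89} extended it to all odd cycles.
The sparse version reads as follows.

\begin{theorem}[\cite{BLS}]\label{thm:common}
For every integer $k\geq1$ and every $\varepsilon>0$ there is $\eta>0$ with the following property.
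If $\Gamma$ is an $(n,d,\lambda)$-graph with $\lambda^{2k-1}\leq\eta d^{2k}/n$, then every $G\subseteq\Gamma$ satisfies
\[
N_{C_{2k+1}}(G)+N_{C_{2k+1}}(\Gamma\setminus G)\geq(1-\varepsilon)2^{-2k}d^{2k+1}.
\]
\end{theorem}

The second is of Erd\H{o}s--Stone type and was conjectured by Krivelevich, Lee, and Sudakov~\cite{KLS10}.

\begin{theorem}[\cite{BLS}]\label{thm:turan}
For every integer $k\geq1$ and every $\delta>0$ there are $\eta>0$ and $n_0$ with the following property.
If $\Gamma$ is an $(n,d,\lambda)$-graph with $n\geq n_0$ and $\lambda^{2k-1}\leq\eta d^{2k}/n$, then every $G\subseteq\Gamma$ with $e(G)\geq\left(\frac12+\delta\right)\frac dn\binom n2$ contains $C_{2k+1}$.
\end{theorem}

The case $k=1$ is due to Sudakov, Szab\'o, and Vu~\cite{SSzV}.
For general $k$, Aigner-Horev, H\`an, and Schacht~\cite{AHS14} came within a polylogarithmic factor of the conjectured condition.
Their theorem also covers jumbled host graphs, which we do not treat.

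The proof in~\cite{BLS} first extends Theorem~\ref{thm:common} to almost regular induced subgraphs of $\Gamma$, by adapting Sidorenko's expansion over even edge sets.
Theorem~\ref{thm:turan} is then deduced through an iterated vertex deletion, based on~\cite{AHS14}, which controls the degrees in both $G$ and $\Gamma$.
We need neither step, and our two proofs are independent of each other.
If $A$ and $B$ are the adjacency matrices of $\Gamma$ and $G$, then Theorem~\ref{thm:turan} comes from
\[
\tr\big(B^{2k-1}(A-B)^2\big)\geq0,
\]
and Theorem~\ref{thm:common} comes from the interlacing of the spectrum of $B$ with that of a rank-one perturbation.
What we do keep from~\cite{BLS} is the way of estimating errors: a cycle is split into two halves, and Cauchy--Schwarz reduces the error to a count of even closed walks.
Section~\ref{sec:prelim} gives these estimates in matrix form, with full proofs.

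\section{Preliminaries}\label{sec:prelim}

Fix $k\geq1$, put $m:=2k+1$, and let $\Gamma$ be an $(n,d,\lambda)$-graph with adjacency matrix $A$.
All subgraphs are regarded as spanning, and all matrices are real and $n\times n$.
Absolute values of matrices and inequalities between them are meant entrywise, and $\fro{X}^2:=\tr(X\T X)$ is the sum of the squared entries of $X$.

Let $u:=n^{-1/2}(1,\dots,1)\T$, so that $Au=du$, and define
\[
P:=d\,uu\T,\qquad S:=A+P,\qquad\xi:=\lambda\tr(S^{2k}).
\]
Every entry of $P$ equals $d/n$.
The eigenvalues of $A-P$ are $0,\lambda_2,\dots,\lambda_n$, so its operator norm is at most $\lambda$.
Those of $S$ are $2d,\lambda_2,\dots,\lambda_n$.
Moreover, $\lambda\geq1$, since $A$ has Rayleigh quotient $-1$ at the vector $e_x-e_y$ for any edge $xy$.

All our errors will be multiples of $\xi$, which is small in the relevant range.
Indeed, $\sum_i\lambda_i^2=dn$ gives $\xi\leq\lambda(2d)^{2k}+\lambda^{2k-1}dn$.
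If $\lambda^{2k-1}\leq\eta d^{2k}/n$ with $\eta\leq1$, then $\lambda\leq\eta^{1/(2k-1)}d$ because $d<n$, and so $\xi\leq(4^k+1)\eta^{1/(2k-1)}d^m$.
Thus, for $0<\varepsilon\leq1$ and $\eta(\varepsilon):=\big(\varepsilon/(20^km^2)\big)^{2k-1}$,
\begin{equation}\label{eq:small}
\lambda^{2k-1}\leq\eta(\varepsilon)\frac{d^{2k}}n
\qquad\text{implies}\qquad
m^2\xi\leq\varepsilon\,2^{-2k}d^{m}.
\end{equation}

The next lemma allows us to exchange one factor $A$ for $P$ inside a trace.

\begin{lemma}\label{lem:mixing}
If $|M_i|\leq S$ for $i=1,\dots,2k$, then $\big|\tr\big((A-P)M_1\cdots M_{2k}\big)\big|\leq\xi$.
\end{lemma}

\begin{proof}
The products $X:=M_1\cdots M_k$ and $Y:=M_{k+1}\cdots M_{2k}$ satisfy $|X|,|Y|\leq S^k$.
By Cauchy--Schwarz,
\[
\big|\tr\big((A-P)XY\big)\big|\leq\fro{(A-P)X}\fro{Y}\leq\lambda\fro{X}\fro{Y}\leq\lambda\fro{S^k}^2=\xi.\qedhere
\]
\end{proof}

Traces count closed walks, so we must also discard the walks that are not cycles.

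\begin{lemma}\label{lem:degenerate}
If $G\subseteq\Gamma$ has adjacency matrix $B$, then $N_{C_m}(G)\geq\tr(B^m)-\binom m2\xi$.
\end{lemma}

\begin{proof}
It is enough to show that, for any two given positions, at most $\xi$ closed walks of length $m$ in $\Gamma$ have the same vertex in both.
The two positions cut such a walk into closed walks of lengths $2q$ and $2r+1$, where $q\geq1$, $r\geq0$, and $q+r=k$.
The number in question is therefore $\sum_x(A^{2q})_{xx}(A^{2r+1})_{xx}$.
The entries of $v:=A^re_x$ sum to $d^r$, whence
\[
(A^{2r+1})_{xx}=v\T Pv+v\T(A-P)v\leq\frac{d^{2r+1}}n+\lambda(A^{2r})_{xx}.
\]
Counting walks gives $(A^{2q})_{xx}\leq d^{2q-1}$ and $(A^{2q})_{xx}(A^{2r})_{xx}\leq(A^{2k})_{xx}$.
Hence
\[
\sum_x(A^{2q})_{xx}(A^{2r+1})_{xx}\leq d^{2k}+\lambda\tr(A^{2k})\leq\xi,
\]
where the last step uses $\lambda\geq1$ and $\tr(S^{2k})=\tr(A^{2k})+(4^k-1)d^{2k}$.
\end{proof}

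\section{Relative commonality via interlacing}

We prove Theorem~\ref{thm:common} in a quantitative form that is valid for all $n$, $d$, and $\lambda$.

\begin{theorem}\label{thm:common_count}
Every $G\subseteq\Gamma$ satisfies
\[
N_{C_m}(G)+N_{C_m}(\Gamma\setminus G)\geq2^{-2k}d^m-m^2\xi.
\]
\end{theorem}

By~\eqref{eq:small}, Theorem~\ref{thm:common} follows with $\eta=\eta(\min\{\varepsilon,1\})$.
The main step is the corresponding statement with $P$ in place of $A$.

\begin{lemma}\label{lem:interlace}
Every symmetric matrix $B$ satisfies $\tr(B^m)+\tr\big((P-B)^m\big)\geq2^{-2k}d^m$.
\end{lemma}

This is Sidorenko's inequality~\cite{Sid89} for real-valued kernels, stated for matrices.
Kim and Lee~\cite{KL} strengthened it using Schur convexity.
We prove it instead with the finite-dimensional rank-one case of Krein's trace formula~\cite{Krein}, which is just interlacing.

\begin{proof}
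Let $\beta_1\geq\dots\geq\beta_n$ and $\gamma_1\geq\dots\geq\gamma_n$ be the eigenvalues of $B$ and $B-P$, respectively.
The quadratic form of $B-P$ is at most that of $B$, and the two agree on the hyperplane $u^\perp$.
The min-max principle thus gives the familiar inequalities (see~\cite[Corollary~4.3.9]{HJ})
\[
\beta_1\geq\gamma_1\geq\beta_2\geq\gamma_2\geq\dots\geq\beta_n\geq\gamma_n.
\]
Consequently, the intervals $[\gamma_i,\beta_i]$ have disjoint interiors, and their union $U$ has measure $\sum_i(\beta_i-\gamma_i)=\tr P=d$.
Since $t^{2k}$ increases with $|t|$, its integral over a set of measure $d$ is smallest for the interval $[-d/2,d/2]$.
As $m$ is odd, we obtain
\[
\tr(B^m)+\tr\big((P-B)^m\big)=\sum_{i=1}^n(\beta_i^m-\gamma_i^m)=\int_Umt^{2k}\,dt\geq\int_{-d/2}^{d/2}mt^{2k}\,dt=2^{-2k}d^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common_count}]
Let $B$ be the adjacency matrix of $G$, and set $X:=A-B$ and $Y:=P-B$.
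Then $|X|,|Y|\leq S$ and $X-Y=A-P$.
Taking traces in the telescoping identity $X^m-Y^m=\sum_{i=0}^{2k}X^i(X-Y)Y^{2k-i}$ and applying Lemma~\ref{lem:mixing} to each term, we get
\[
\tr(X^m)-\tr(Y^m)=\sum_{i=0}^{2k}\tr\big((A-P)Y^{2k-i}X^i\big)\geq-m\xi.
\]
Lemma~\ref{lem:interlace} now yields $\tr(B^m)+\tr(X^m)\geq2^{-2k}d^m-m\xi$.
Since $X$ is the adjacency matrix of $\Gamma\setminus G$, two applications of Lemma~\ref{lem:degenerate} turn the traces into cycle counts, at a further cost of $m(m-1)\xi$.
\end{proof}

\section{The relative Erd\H{o}s--Stone theorem via inclusion--exclusion}

Here too we prove more than was stated, namely a supersaturation bound.

\begin{theorem}\label{thm:turan_count}
If $G\subseteq\Gamma$ has $\alpha\,e(\Gamma)$ edges with $\alpha\geq1/2$, then
\[
N_{C_m}(G)\geq(2\alpha-1)\alpha^{2k-1}d^m-m^2\xi.
\]
\end{theorem}

For $k=1$ the coefficient $(2\alpha-1)\alpha$ is Goodman's~\cite{G59}, and our argument extends the classical count of common neighbours behind his bound.
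For $k\geq2$ we make no claim that the coefficient is optimal.
In the dense setting, Im, Kim, and Yang~\cite{IKY} recently obtained the better coefficient $\alpha^m-\alpha(1-\alpha)^{m-1}$ for $\alpha\geq2/3$ by a much longer argument, and announced it for the remaining densities.

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We may assume $\delta\leq1$.
Choose $\eta:=\eta(\delta)$ and $n_0:=\lceil2+1/\delta\rceil$.
For $n\geq n_0$, the relative density $\alpha:=e(G)/e(\Gamma)$ satisfies
\[
\alpha\geq\Big(\frac12+\delta\Big)\Big(1-\frac1n\Big)\geq\frac{1+\delta}2.
\]
Theorem~\ref{thm:turan_count} and~\eqref{eq:small} then give
\[
N_{C_m}(G)\geq\delta\,2^{1-2k}d^m-\delta\,2^{-2k}d^m=\delta\,2^{-2k}d^m>0.\qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{thm:turan_count}.
To cope with irregular degrees, we view walk counts as moments of a random variable, a standard device that goes back at least to Godsil's argument in~\cite{ES82}.

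\begin{proof}[Proof of Theorem~\ref{thm:turan_count}]
Let $B$ be the adjacency matrix of $G$.
Both $B$ and $A-B$ have nonnegative entries, so $\tr\big(B^{2k-1}(A-B)^2\big)\geq0$.
Expanding the square and using the cyclicity of the trace, this reads
\[
\tr(B^m)\geq\tr\big(AB^{2k-1}(2B-A)\big).
\]
As $|2B-A|=A\leq S$, Lemma~\ref{lem:mixing} allows us to replace the first factor $A$ by $P=d\,uu\T$.
Writing $w_j:=u\T B^ju$ and recalling that $Au=du$, we arrive at
\begin{equation}\label{eq:walks}
\tr(B^m)\geq d\,u\T B^{2k-1}(2B-A)u-\xi=d\,(2w_{2k}-d\,w_{2k-1})-\xi.
\end{equation}

Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $B$, and let $Z$ be the eigenvalue of $v_i$, where the index $i$ is chosen with probability $(u\T v_i)^2$.
Then $w_j=\EE[Z^j]$.
With $s:=w_{2k}^{1/(2k)}$, Jensen's inequality gives $w_j\leq\EE[|Z|^j]\leq s^j$ for $1\leq j\leq2k$.
In particular, $w_{2k-1}\leq s^{2k-1}$ and $s\geq w_1=2e(G)/n=\alpha d$.
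Since $\alpha\geq1/2$, it follows that
\[
2w_{2k}-d\,w_{2k-1}\geq s^{2k-1}(2s-d)\geq(2\alpha-1)\alpha^{2k-1}d^{2k}.
\]
By~\eqref{eq:walks} and Lemma~\ref{lem:degenerate}, we conclude that
\[
N_{C_m}(G)\geq(2\alpha-1)\alpha^{2k-1}d^m-\Big(1+\binom m2\Big)\xi\geq(2\alpha-1)\alpha^{2k-1}d^m-m^2\xi.\qedhere
\]
\end{proof}

\end{document}
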